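\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}{\mathbf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Rogue waves of infinite order: norm and decay]{General rogue waves of
infinite order: $L^2$-norm and slow temporal decay without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bilman and Miller proved that every nontrivial general rogue wave of infinite
order has $L^2$-norm $\sqrt8$ and yet decays in time only like $T^{-1/3}$. We give
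a shorter proof of both statements, including the full two-term long-time
expansion with all of its phases and the same uniform error. We use the spectral
Lax equation on the real axis, where it describes a unitary evolution. One
integration by parts shows that its eigenvalues must nearly cross on each
half-line, and this fact determines both the norm and the decay rate. The phases
then come from the Landau-Zener formula.
\end{abstract}
\maketitle

\section{Introduction}
The standard models of rogue waves are solutions of the focusing nonlinear
Schr\"odinger equation
\[
\ii\Psi_T+\tfrac12\Psi_{XX}+|\Psi|^2\Psi=0 .
\]
The simplest one, found by Peregrine \cite{Peregrine}, begins a sequence of exact
solutions of growing amplitude. Bilman, Ling, and Miller \cite{BLM} showed that
this sequence converges after rescaling near its peak. The limit was found
independently by Suleimanov \cite{Suleimanov} in the theory of self-focusing (see
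also \cite{BJM}), and it belongs to a larger family that arises from high-order
solitons \cite{BB}. The members of this family are the \emph{general rogue waves
of infinite order}.

The central result of Bilman and Miller \cite{BM} on this family has two parts:
the solutions are square integrable in $X$ with a universal norm
\cite[Theorem 1.9]{BM}, and they decay anomalously slowly in $T$
\cite[Theorem 1.22]{BM}. Our purpose is to prove both parts by a more elementary
method. We start from the definition.

\subsection{Mathematical definition of the solutions}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $*$ and $\dagger$
denote the complex conjugate and the conjugate transpose. Throughout,
$a,b\in\mathbb C$ satisfy $|a|^2+|b|^2=1$ and $ab\ne0$, and
\[
\mb G:=\begin{bmatrix}a&b^*\\-b&a^*\end{bmatrix},\qquad
\theta:=\Lambda X+\Lambda^2T+2\Lambda^{-1}.
\]
(In \cite{BM} the pair $(a,b)$ is arbitrary but is divided by its length in
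forming $\mb G$, so the family is the same.)

\begin{rhp}\label{rhp}
Given $(X,T)\in\mathbb R^2$, we seek a $2\times2$ matrix $\mb P(\Lambda)$ such that:
\begin{itemize}
\item[]\textbf{Analyticity:} $\mb P$ is analytic off the unit circle and
continuous up to it from either side.
\item[]\textbf{Jump condition:} its exterior and interior boundary values obey
$\mb P_+=\mb P_-\ee^{-\ii\theta\sigma_3}\mb G\ee^{\ii\theta\sigma_3}$.
\item[]\textbf{Normalization:}
$\mb P=\mathbb I+\mb P^{[1]}\Lambda^{-1}+O(\Lambda^{-2})$ at infinity.
\end{itemize}
\end{rhp}

By a standard argument, recalled in Appendix~\ref{a:elementary}, this problem has
a unique solution. It is real-analytic in $(X,T)$, has unit determinant, and is
unitary for real $\Lambda$. The general rogue wave of infinite order is
\[
\Psi(X,T;\mb G):=2\ii P^{[1]}_{12}.
\]

\subsection{Exact value of the $L^2$-norm}
The first part of the result is the following.

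\begin{theorem}[$L^2$-norm; {\cite[Theorem 1.9]{BM}}]\label{t:norm}
For every $T\in\mathbb R$, $\int_{\mathbb R}|\Psi(X,T;\mb G)|^2\,\dd X=8$.
\end{theorem}

We prove it in Section~\ref{s:norm}.

\subsection{Asymptotic behavior for $T$ large}
Let $w_{\rm c}:=54^{1/3}$. For $|w|<w_{\rm c}$ and $j=1,2$, put
\begin{gather*}
U:=-\tfrac13w,\qquad V:=\tfrac13\sqrt{w_{\rm c}^2-w^2},\qquad
\kappa:=-\tfrac13(w^2+w_{\rm c}^2),\\
Z_j:=\tfrac1{12}\Big(-w+(-1)^j\sqrt{w^2+8w_{\rm c}^2}\Big),
\end{gather*}
so that $Z_1<0<Z_2$. Define real numbers $t_j$, $R_j$, and $\Delta$ by
\[
Z_j-U=V\sinh t_j,\qquad R_j:=V\cosh t_j,\qquad
\Delta:=\frac{\cosh\frac12(t_1+t_2)}{\sinh\frac12(t_2-t_1)}.
\]
With $p_1:=-\pi^{-1}\ln|b|$ and $p_2:=-\pi^{-1}\ln|a|$, introduce the phases
$\Phi:=2p_1t_1-2p_2t_2-\frac\pi2$ and
\begin{multline}\label{Phij}
\Phi_j:=\frac{2R_j^3}{|Z_j|}T^{1/3}-\frac{p_j}3\ln T+2p_{3-j}\ln\Delta\\
+2p_j\ln\frac{|Z_j|V}{4R_j^{5/2}(Z_2-Z_1)^{1/2}}+\frac\pi4+\arg\Gamma(\ii p_j).
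\end{multline}

\begin{theorem}[Large-$T$ regime; {\cite[Theorem 1.22]{BM}}]\label{t:T}
Let $\delta>0$ and $w:=XT^{-2/3}$. As $T\to+\infty$, uniformly for
$|w|\le w_{\rm c}-\delta$ and $|ab|\ge\delta$,
\begin{multline*}
\Psi(X,T;\mb G)=\ee^{\ii(\Phi-\kappa T^{1/3}-\arg(ab))}\Bigg[VT^{-1/3}\\
-T^{-1/2}\sum_{j=1}^2\frac{\sqrt{p_j}\,|Z_j|}{\sqrt{(Z_2-Z_1)R_j}}
\big(\cos\Phi_j-\ii\tanh|t_j|\sin\Phi_j\big)+O(T^{-2/3})\Bigg].
\end{multline*}
\end{theorem}

We prove this in Section~\ref{s:T}. Appendix~\ref{a:notation} checks that it is
the formula of \cite{BM}, term by term. Negative times are covered by the symmetry
$\Psi(X,-T;\mb G)=\Psi(X,T;\mb G^*)^*$ of Appendix~\ref{a:elementary}.

\subsection{The method and its relation to earlier work}
The only earlier proofs of these theorems that we know are those in \cite{BM},
which extend the analysis of the case $a=b$ in \cite{BLM}. They use the nonlinear
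steepest descent method twice. Theorem~\ref{t:norm} is deduced there from a
large-$X$ analysis and conservation of the norm. Theorem~\ref{t:T} requires the
complex sign chart of a $g$-function, substitutions in ten regions, an outer
parametrix with two Szeg\H{o} functions, two Airy and two parabolic cylinder
parametrices, and small-norm theory.

Here no contour is deformed, and Riemann-Hilbert theory serves only to define
$\mb P$. A single inequality, Lemma~\ref{l:crossing}, gives Theorem~\ref{t:norm}
directly at every $T$. It also gives $|\Psi|=VT^{-1/3}+O(T^{-1/2})$
(Section~\ref{s:curve}). Neither deduction involves a special function. For the
rest of Theorem~\ref{t:T} we follow one $2\times2$ differential equation along the
real axis, quoting only the large-argument expansion of the parabolic cylinder
function. The large-$X$ and transitional expansions in \cite{BM} are separate
results, which we neither use nor reprove.

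Several ingredients are known. The Lax equation appears in \cite{Suleimanov,BLM},
the function $h$ of Section~\ref{s:curve} is taken from \cite{BLM}, and the
identity $M_X=|\Psi|^2$ below is also the starting point for the norm in
\cite{BM}. Extracting asymptotics from an approximate solution of the direct
monodromy problem is the isomonodromy method \cite{IN}. That method usually begins
with an assumption on the size of the coefficients, which is justified afterwards
\cite{Kitaev}. Sinitsyn \cite{Sinitsyn} has recently derived Painlev\'e-II
connection formulas from Landau-Zener transitions in a Lax equation. Our
integrations by parts are those of the adiabatic theorem \cite{Kato}, and
Lemma~\ref{l:LZ} is a version of the Landau-Zener formula
\cite{Zener,Hagedorn,CLP}, proved here with the accuracy that we need. The new
step is to use the adiabatic estimate in reverse. Together with the positivity of
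a determinant, it gives the required bounds on the coefficients in advance.

\section{The Lax equation and the $L^2$-norm of $\Psi(X,T;\mb G)$}\label{s:norm}
We identify a traceless Hermitian matrix $\mb A=\sum A_k\sigma_k$ with the vector
$(A_1,A_2,A_3)\in\mathbb R^3$. Thus $|\mb A|^2=-\det\mb A$ and
$[\mb A,\mb B]=2\ii\,\mb A\times\mb B$. In this section a prime means
$\dd/\dd\Lambda$.

\subsection{Differential equations}
By the jump condition,
\[
\mb W:=\begin{cases}\mb P\ee^{-\ii\theta\sigma_3},&|\Lambda|>1,\\
\mb P\ee^{-\ii\theta\sigma_3}\mb G,&|\Lambda|<1,\end{cases}
\]
is analytic for $\Lambda\neq0$, and it lies in $SU(2)$ for real $\Lambda$. Since
$\mb P^{[1]}$ is traceless and anti-Hermitian, we may define a real function
$M(X,T)$ and a unit vector $\mb v(X,T)$ by
\[
2\ii\mb P^{[1]}=\begin{bmatrix}M-4&\Psi\\\Psi^*&4-M\end{bmatrix},\qquad
\mb v:=\mb P(0)\sigma_3\mb P(0)^{-1}.
\]
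The matrix
\begin{equation}\label{Hdef}
\mb H:=\ii\mb W'\mb W^{-1}=\theta'\,\mb P\sigma_3\mb P^{-1}+\ii\mb P'\mb P^{-1}
\end{equation}
is traceless, and Hermitian for real $\Lambda$. Expanding it at $\infty$ and at
$0$ and using Liouville's theorem, we get
\begin{equation}\label{H}
\mb H=2T\Lambda\sigma_3+\begin{bmatrix}X&2\ii T\Psi\\-2\ii T\Psi^*&-X\end{bmatrix}
+\frac{\mb H_{-1}}\Lambda-\frac{2\mb v}{\Lambda^2}
\end{equation}
for some matrix $\mb H_{-1}(X,T)$.

\begin{proposition}[Exact identities]\label{p:exact}
We have $M_X=|\Psi|^2$ and $|M|\le4$. Moreover, with $y:=X+2T\Lambda$,
\begin{equation}\label{E}
E(\Lambda):=\Lambda^2|\mb H|^2=\Lambda^2y^2+4\Lambda^{-2}-My+K,
\end{equation}
where $K$ is independent of $\Lambda$, and $K\ge-16T^2/X^2$ if $X\ne0$.
\end{proposition}

\begin{proof}
The matrix
$\mb W_X\mb W^{-1}=\mb P_X\mb P^{-1}-\ii\Lambda\mb P\sigma_3\mb P^{-1}$ is entire,
so its expansion at infinity has no $\Lambda^{-1}$ term. Since
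$(\mb P\sigma_3\mb P^{-1})_{11}=1+2P_{12}P_{21}$, the $(1,1)$ entry gives
$M_X=|\Psi|^2$.

Next let $\mathcal D:=\Lambda\partial_\Lambda-X\partial_X-2T\partial_T$, so that
$\mathcal D\theta=-2\Lambda^{-1}$. Then
\[
(\mathcal D\mb W)\mb W^{-1}=(\mathcal D\mb P)\mb P^{-1}
+2\ii\Lambda^{-1}\mb P\sigma_3\mb P^{-1}=2\ii\Lambda^{-1}\mb v
\]
by Liouville's theorem. The $\Lambda^{-1}$ term of the $(1,1)$ entry at infinity
gives $M+XM_X+2TM_T=4v_{11}$. Hence
$M=4\int_0^1v_{11}(\xi X,\xi^2T)\,\dd\xi$, and $|M|\le4$.

Finally, \eqref{Hdef} implies
$|\mb H|^2=\theta'^2+2\ii\theta'(\mb P^{-1}\mb P')_{11}+\det(\mb P^{-1}\mb P')$.
Here $\theta'=y-2\Lambda^{-2}$, and
$2\ii(\mb P^{-1}\mb P')_{11}=(4-M)\Lambda^{-2}+O(\Lambda^{-3})$ at infinity. So the
Laurent polynomial $K$ defined by \eqref{E} is bounded at $0$ and is
$O(y\Lambda^{-1})+O(\Lambda^{-2})$ at infinity. It is therefore constant, and it
vanishes if $T=0$. If $T\ne0$, the lower bound is the inequality $E\ge0$ at the
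real point where $y=0$.
\end{proof}

\subsection{The eigenvalues must nearly cross}
If the eigenvalues $\pm|\mb H|$ stayed far apart along a half-line, solutions of
$\ii\mb W'=\mb H\mb W$ would follow the eigenvectors, and $\mb G$ would be almost
diagonal or almost off-diagonal. The next lemma makes this quantitative with no
assumption on the coefficients of $\mb H$.

\begin{lemma}[Near-crossing]\label{l:crossing}
There is an absolute constant $C$ such that, whenever $(X,T)\ne(0,0)$, each of the
half-lines $\Lambda>0$ and $\Lambda<0$ contains a point $\Lambda_0$ with
\[
|ab|^4E(\Lambda_0)^2\le C\max_{1\le\xi\le2}E(\xi\Lambda_0).
\]
\end{lemma}

\begin{proof}
We may assume that $\mb H$ has no zero on the half-line. Put
\[
\mb m:=\mb W\sigma_3\mb W^{-1},\qquad \mb u:=\frac{\mb H}{|\mb H|},\qquad
\mb k:=\frac{\mb u\times\mb u'}{2|\mb H|}=\frac{\mb H\times\mb H'}{2|\mb H|^3}.
\]
The unit vector $\mb m$ satisfies $\mb m'=2\mb H\times\mb m$. Hence
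$\mb m'\cdot\mb u=0$ and $\mb m'\cdot\mb k=\mb m\cdot\mb u'$, so
\[
\big(\mb m\cdot(\mb u-\mb k)\big)'=-\mb m\cdot\mb k'.
\]
By \eqref{H}, $\mb k\to0$ at both ends of the half-line. By \eqref{Hdef},
$\mb m\cdot\mb u$ tends to $\pm1$ at infinity and to
$-(\mb G\sigma_3\mb G^{-1})_{11}=|b|^2-|a|^2$ at the origin. Therefore
\[
2|ab|^2\le2\min(|a|^2,|b|^2)\le\int|\mb k'|\,\dd\Lambda .
\]
Each component of $|\mb H|^5\mb k'$ is a Laurent polynomial of bounded degree, so
each component of $\mb k$ has a bounded number of intervals of monotonicity. If
$\Lambda_0$ maximizes $|\mb k|$, it follows that
\[
|ab|^2\le C|\mb k(\Lambda_0)|\le C\Lambda_0^2|\mb H'(\Lambda_0)|/E(\Lambda_0).
\]
The function $\xi\mapsto\mb H(\xi\Lambda_0)$ is a combination of
$\xi,1,\xi^{-1},\xi^{-2}$. Equivalence of norms on that finite-dimensional space
gives $|\Lambda_0\mb H'(\Lambda_0)|\le C\max_{1\le\xi\le2}|\mb H(\xi\Lambda_0)|$,
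and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:norm}}
Fix $T$. By Proposition~\ref{p:exact}, $M$ is nondecreasing in $X$ with values in
$[-4,4]$, and it suffices to show that $sM\to4$ as $sX\to+\infty$ for $s=\pm1$.

If this fails, there is $c\in(0,\frac12)$ with $sM\le4(1-2c)$ for all $X$. Let
$sX$ be large, and choose a half-line on which $sT\Lambda\ge0$. There
$sy=|X|+2|T\Lambda|$, so $F:=\Lambda^2y^2+4\Lambda^{-2}$ satisfies
\[
F\ge4|y|\ge4|X|,\qquad F(\xi\Lambda)\le16F(\Lambda)\quad(1\le\xi\le2).
\]
From \eqref{E} we get $2cF+K\le E\le2F+K$. Also $K\ge-16T^2/X^2\ge-cF$ for large
$|X|$. Thus $E\ge cF$ and $E\ge K$, whence
\[
E(\xi\Lambda)\le32F(\Lambda)+K\le(1+32/c)E(\Lambda).
\]
Lemma~\ref{l:crossing} now bounds $E(\Lambda_0)$ independently of $X$. This
contradicts $E\ge cF\ge4c|X|$. \qed

\section{Asymptotic behavior of $\Psi(X,T;\mb G)$ for large $T$}\label{s:T}
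We now prove Theorem~\ref{t:T}. All constants in this section depend only on
$\delta$, and a prime means $\dd/\dd Z$, where
\[
n:=T^{1/3},\qquad\eps:=n^{-1/2},\qquad Z:=n\Lambda,\qquad q:=n\Psi .
\]
Then $\theta=n\vartheta$ with $\vartheta:=Z^2+wZ+2Z^{-1}$, and
$\ii\mb W'=n\hat{\mb H}\mb W$ with $\hat{\mb H}:=n^{-2}\mb H$.

\subsection{Spectral curve and decay rate}\label{s:curve}
For real $Z$ let $R:=\sqrt{(Z-U)^2+V^2}>0$ and $h:=R^3/Z$. Note that $R(Z_j)=R_j$
and $R^2=Z^2+\frac23wZ+2^{2/3}$. Differentiation gives
\begin{equation}\label{rho}
h'=\rho R,\qquad Z^2\rho:=3Z(Z-U)-R^2=2(Z-Z_1)(Z-Z_2).
\end{equation}
Setting $Z=U$ in the last identity shows that $2\sinh t_1\sinh t_2=-1$, so
$t_1<0<t_2$. By the binomial series,
\begin{equation}\label{hends}
h=\pm(\vartheta-\tfrac12\kappa)+O(Z^{-1})\ \text{ as }Z\to\pm\infty,\qquad
h-\vartheta\ \text{ is analytic at }0.
\end{equation}
Hence the Laurent polynomial $f:=Z^2h'^2$ differs from $Z^2(2Z+w)^2+4Z^{-2}$ by an
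affine function. By \eqref{E}, so does $Z^2|\hat{\mb H}|^2=n^{-2}E$. Consequently
\begin{equation}\label{curve}
|\hat{\mb H}|^2=h'^2+Z^{-2}\ell(Z)
\end{equation}
for some real affine function $\ell$.

\begin{lemma}\label{l:ell}
Both coefficients of $\ell$ are $O(\eps^2)$.
\end{lemma}

\begin{proof}
Since $h'(Z_j)=0$, we have $\ell(Z_j)\ge0$. Now $\ell(0)$ is a convex combination
of $\ell(Z_1)$ and $\ell(Z_2)$ with weights bounded below, so it suffices to bound
$\ell(0)$. Choose a half-line on which $\ell$ is nondecreasing in $|Z|$. There
$0\le\ell(0)\le\ell(Z)$ and $\ell(\xi Z)\le2\ell(Z)$ for $1\le\xi\le2$. Also
$f(\xi Z)\le C(1+f(Z))$, because $1+f$ is comparable to $Z^4+Z^{-2}$. As
$E=n^2(f+\ell)$, Lemma~\ref{l:crossing} gives a point where
$n^2(f+\ell)^2\le C(1+f+\ell)$. At that point $\ell(0)\le f+\ell=O(n^{-1})$.
\end{proof}

In particular $\hat{\mb H}(Z_j)=O(\eps)$. So by \eqref{H} and \eqref{rho}, the
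partial fraction expansion of $\hat{\mb H}/\rho$ is
\begin{equation}\label{pf}
\frac{\hat{\mb H}}\rho=\begin{bmatrix}Z-U&\ii q\\-\ii q^*&U-Z\end{bmatrix}
+\eps\sum_{j=1}^2\frac{\mb C_j}{Z-Z_j},\qquad\mb C_j=O(1),
\end{equation}
with $\mb C_j$ traceless and Hermitian. By \eqref{curve},
$|\hat{\mb H}/\rho|^2=R^2+O(Z^{-1})$ at infinity. Comparison with \eqref{pf} gives
\begin{equation}\label{modq}
|q|^2=V^2-2\eps(\mb C_1+\mb C_2)_{11}.
\end{equation}
Thus $|q|=V+O(\eps)$. This is already the slow decay law
$|\Psi|=VT^{-1/3}+O(T^{-1/2})$.

\subsection{A rotating frame}
Write $\ii q=|q|\ee^{\ii\psi}$, and define $\eta\in(0,\pi)$ by $Z-U=R\cos\eta$ and
$V=R\sin\eta$, so that $\eta'=-V/R^2$. Let
$\mb O:=\ee^{\ii\psi\sigma_3/2}\ee^{-\ii\eta\sigma_2/2}$. Then
$\mb Y:=\mb O^{-1}\mb W$ solves $\ii\mb Y'=\mb N\mb Y$, where
\begin{equation}\label{N}
\mb N:=n\mb O^{-1}\hat{\mb H}\mb O+\frac V{2R^2}\sigma_2
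=:(nh'+\alpha)\sigma_3+\sqrt n\,\mb B
\end{equation}
with $\alpha$ real and $\mb B$ off-diagonal. By \eqref{pf},
\begin{equation}\label{Nexplicit}
\frac{\mb N}{nh'}-\sigma_3=\frac{|q|-V}R(\sigma_1\cos\eta+\sigma_3\sin\eta)
+\frac\eps R\sum_j\frac{\mb O^{-1}\mb C_j\mb O}{Z-Z_j}
+\frac{\eps^2V}{2R^2h'}\sigma_2 .
\end{equation}
Our unknowns are $\psi$ and the two bounded numbers
\[
d_j:=R_j^{-1}\big(\mb O(Z_j)^{-1}\mb C_j\mb O(Z_j)\big)_{12}.
\]

\subsubsection{The phase correction}
The $\sigma_2$-component of $\mb O^{-1}\mb C_j\mb O$ does not depend on $Z$, so it
equals $-R_j\Im d_j$. Therefore \eqref{curve} and \eqref{N} give
\begin{equation}\label{omega}
\omega:=\frac{|\mb N|^2-n^2h'^2}{2nh'}
=\frac{n\ell(Z)}{4R(Z-Z_1)(Z-Z_2)}
-\frac{\eps V}{2R^3}\sum_j\frac{R_j\Im d_j}{Z-Z_j}+\frac{\eps^2V^2}{8R^4h'} .
\end{equation}
Let $\nu_j$ be the residue of $\omega$ at $Z_j$. It is bounded by
Lemma~\ref{l:ell}. Also $(-1)^j\nu_j\ge0$, because
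$\nu_j=|\mb N(Z_j)|^2/(2nh_j'')$, where
\begin{equation}\label{h2}
h_j'':=h''(Z_j)=2(-1)^j(Z_2-Z_1)R_j/Z_j^2 .
\end{equation}
We split off the poles at $Z_1,Z_2$ of the rational function $R\omega$, using
$R^2-R_j^2=(Z-Z_j)(Z+Z_j-2U)$. On the real axis this yields
\[
\omega=\sum_j\frac{\nu_jR_j}{R(Z-Z_j)}+\omega_0,\qquad
\omega_0=\eps V\sum_j\frac{Z+Z_j-2U}{2R_jR^3}\Im d_j+O(\eps^2R^{-2}).
\]
With $Z=U+V\sinh t$, an antiderivative of $\omega$ is
\[
\Omega:=\sum_j\nu_j\ln\left|\frac{\sinh\frac12(t-t_j)}{\cosh\frac12(t+t_j)}\right|
+\frac12\int_{-\infty}^Z\omega_0-\frac12\int_Z^{+\infty}\omega_0 .
\]
It has opposite limits $\pm\Omega_\infty$ at $\pm\infty$. Since
$\int_{\mathbb R}R^{-3}\,\dd Z=2V^{-2}$, we read off
\begin{gather}
2\Omega_\infty=-2\sum_j\nu_jt_j+\frac\eps V\sum_j\tanh t_j\,\Im d_j+O(\eps^2),
\label{Oinf}\\
\Omega_j:=\lim_{Z\to Z_j}\big(\Omega-\nu_j\ln|Z-Z_j|\big)
=\nu_j\ln\frac V{2R_j^2}-\nu_{3-j}\ln\Delta+O(\eps).\label{Oj}
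\end{gather}

\subsubsection{The modulus correction}
Fix a small $r=r(\delta)>0$. The coefficients in \eqref{N} extend analytically to
the disks $|Z-Z_j|\le2r$, where we read $|\mb B|^2$ as $-\det\mb B$. On these
disks \eqref{Nexplicit} gives $\mb B=O(1)$ and $\alpha=O(\sqrt n)$. By definition,
\begin{equation}\label{omegalocal}
\omega=\alpha+\frac{|\mb B|^2+\eps^2\alpha^2}{2h'} .
\end{equation}
On the boundary circles $\omega$ and $1/h'$ are bounded, so
$\alpha(1+O(\eps))=O(1)$ there. By the maximum principle, $\alpha=O(1)$ on the
disks.

Now evaluate \eqref{N} at $Z_j$, where
$\hat{\mb H}=\eps h_j''R_j^{-1}\mb C_j$. The off-diagonal part gives
\begin{equation}\label{B}
B_{12}(Z_j)=h_j''d_j+O(\eps).
\end{equation}
The diagonal part shows that $\mb O(Z_j)^{-1}\mb C_j\mb O(Z_j)$ has diagonal
entries $O(\eps)$. Rotating back, we get $(\mb C_j)_{11}=-V\Re d_j+O(\eps)$, and
\eqref{modq} becomes
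\begin{equation}\label{modq2}
|q|=V+\eps\Re(d_1+d_2)+O(\eps^2).
\end{equation}

\subsection{Away from the critical points}
Let $J$ be the set of real $Z$ with $|Z-Z_j|\ge r$ for $j=1,2$. On $J$ we use
$\eta$ as the coordinate. The functions $1/R$, $1/\rho$, and $1/(Z-Z_j)$ are smooth
in $\eta$ there, including at $Z=0$ and $Z=\pm\infty$. Hence \eqref{Nexplicit} and
each of its $\eta$-derivatives is $O(\eps)$ on $J$, and \eqref{Nexplicit} vanishes
at $Z=\pm\infty$.

Write $\mb N=\lambda\mb Q\sigma_3\mb Q^{-1}$, where
$\lambda:=\operatorname{sgn}(h')|\mb N|$ and $\mb Q\in SU(2)$ has positive
diagonal. This matrix is a smooth function of $\mb N/(nh')$ near $\sigma_3$, so
Taylor's formula gives
\begin{equation}\label{Q}
\mb Q=\mathbb I-\eps\frac{\sigma_3\mb B}{2h'}+O(\eps^2),\qquad
\mb Q(\pm\infty)=\mathbb I .
\end{equation}
The expansion may be differentiated in $\eta$, and $\mb B/h'$ is bounded with its
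$\eta$-derivatives. On $J\setminus\{0\}$ define the unitary matrix
\[
\mb A:=\ee^{\ii\phi\sigma_3}\mb Q^{-1}\mb Y,\qquad\phi:=nh+\Omega .
\]

\begin{lemma}[Adiabatic evolution]\label{l:away}
Let $\gamma:=\Omega_\infty-\frac12(n\kappa+\psi)$. There is a real $\gamma_0$ such
that, on the left, middle, and right components of $J$ respectively, $\mb A$
differs by $O(\eps^2)$ from
\[
\ee^{-\ii\gamma\sigma_3}\,\ii\sigma_2,\qquad
\ee^{\ii\gamma_0\sigma_3}\mb G,\qquad\ee^{\ii\gamma\sigma_3}.
\]
\end{lemma}

\begin{proof}
We have
\[
\mb A'\mb A^{-1}=\ii(\phi'-\lambda)\sigma_3
-\ee^{\ii\phi\sigma_3}\mb Q^{-1}\mb Q'\ee^{-\ii\phi\sigma_3}.
\]
On $J$, $\omega=O(R^{-2})$ and $1/h'$ is bounded, so
$\lambda=nh'\sqrt{1+2\omega/(nh')}=\phi'+O(\eps^2R^{-4})$. With \eqref{Q} this gives
\[
\mb A_\eta=\big(\eps\ee^{2\ii\phi\sigma_3}\mb D+O(\eps^2)\big)\mb A,\qquad
\mb D:=\Big(\frac{\sigma_3\mb B}{2h'}\Big)_\eta .
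\]
The function $1/\phi_\eta=-V(nR^2h')^{-1}(1+\omega/(nh'))^{-1}$ and its
$\eta$-derivative are $O(\eps^2)$. Hence
\[
\frac{\dd}{\dd\eta}\bigg[\Big(\mathbb I-\frac{\eps\,\sigma_3
\ee^{2\ii\phi\sigma_3}\mb D}{2\ii\phi_\eta}\Big)\mb A\bigg]=O(\eps^2).
\]
Since $0<\eta<\pi$, the matrix $\mb A$ varies by $O(\eps^2)$ on each component of
$J\setminus\{0\}$. It remains to compute its limits.

As $Z\to\pm\infty$ we have $\mb W\ee^{\ii n\vartheta\sigma_3}\to\mathbb I$, while
$\mb O^{-1}$ tends to $\ee^{-\ii\psi\sigma_3/2}$ and
$\ii\sigma_2\ee^{-\ii\psi\sigma_3/2}$ respectively. So \eqref{hends} gives
$\mb A(+\infty)=\ee^{\ii\gamma\sigma_3}$ and
$\mb A(-\infty)=\ee^{-\ii\gamma\sigma_3}\,\ii\sigma_2$.

As $Z\to0$ we have $\mb N/(nh')\to\mb O^{-1}\mb v\mb O$. Thus
$\mb Q^{-1}\mb O^{-1}\mb P$ commutes with $\sigma_3$ at $Z=0$ and is a diagonal
element of $SU(2)$ there. Near the origin
$\mb W=\mb P\ee^{-\ii n\vartheta\sigma_3}\mb G$, and $\phi-n\vartheta$ is
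continuous by \eqref{hends}. So both one-sided limits of $\mb A$ equal
$\ee^{\ii\gamma_0\sigma_3}\mb G$ with the same real $\gamma_0$.
\end{proof}

\subsection{Across the critical points}
We first recall the model solved by Zener \cite{Zener}. Let $s=\pm1$, let
$\mb B_*$ be a constant off-diagonal Hermitian matrix with $(1,2)$ entry $g$, and
put $\nu:=s|g|^2/2$. The system
$\ii\mb L_\zeta=(s\zeta\sigma_3+\mb B_*)\mb L$ has $SU(2)$-valued solutions with
\begin{equation}\label{L}
\mb L_\pm=\Big(\mathbb I-\frac{\sigma_3\mb B_*}{2s\zeta}+O(\zeta^{-2})\Big)
\ee^{-\ii(s\zeta^2/2+\nu\ln|\zeta|)\sigma_3},\qquad\zeta\to\pm\infty,
\end{equation}
uniformly for bounded $g$. They are related by $\mb L_-=\mb L_+\mb S$, where
\begin{equation}\label{S}
S_{11}=\ee^{-\pi|\nu|},\qquad S_{12}=sg\,2^{-\ii\nu}\,\Upsilon_s(\nu),\qquad
\Upsilon_s(\nu):=\frac{\sqrt\pi\,\ee^{-\pi|\nu|/2-\ii s\pi/4}}{\Gamma(1-\ii\nu)} .
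\end{equation}
These constants are verified in Appendix~\ref{a:elementary}.

\begin{lemma}[Landau-Zener transition]\label{l:LZ}
Let $s:=(-1)^j$ and $\mb S_j:=\mb A(Z_j+r)\mb A(Z_j-r)^{-1}$. Then
\begin{align*}
(\mb S_j)_{11}&=\ee^{-\pi|\nu_j|}+O(\eps^2),\\
(\mb S_j)_{12}&=d_j|h_j''|^{1/2}\,\Upsilon_s(\nu_j)\,(2n|h_j''|)^{-\ii\nu_j}\,
\ee^{2\ii(nh(Z_j)+\Omega_j)}+O(\eps).
\end{align*}
\end{lemma}

\begin{proof}
Since $r$ is small, the equation $h=h(Z_j)+sx^2/2$ with $x'(Z_j)=|h_j''|^{1/2}$
defines a conformal coordinate $x$ on $|Z-Z_j|\le2r$. Put
$\tilde\alpha:=\alpha/x'$ and $\tilde{\mb B}:=\mb B/x'$. These are bounded and
analytic, and
\[
\ii\mb Y_x=\tilde{\mb N}\mb Y,\qquad
\tilde{\mb N}:=(snx+\tilde\alpha)\sigma_3+\sqrt n\,\tilde{\mb B}.
\]
We transform this system into the model. Let $\mb B_0:=\tilde{\mb B}|_{x=0}$, and
define in turn
\begin{gather*}
\chi:=\int_0^x\Big(\tilde\alpha+\frac{|\tilde{\mb B}|^2-|\mb B_0|^2}{2sx}\Big)\dd x,
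\qquad\mb K_0:=\ee^{-\ii\chi\sigma_3},\qquad
\mb K_1:=\frac{\sigma_3(\mb K_0\mb B_0-\tilde{\mb B}\mb K_0)}{2sx},\\
\mb B_2:=\big(\tilde\alpha\sigma_3\mb K_1-\ii\mb K_{1,x}\big)\big|_{x=0},\qquad
\mb K_3:=\frac{\sigma_3(\ii\mb K_{1,x}-\tilde\alpha\sigma_3\mb K_1
+\mb K_0\mb B_2)}{2sx}.
\end{gather*}
Every numerator vanishes at $x=0$. By Cauchy's estimates, these functions and
their derivatives are bounded for $|Z-Z_j|\le r$. For real $x$ the matrix
$\mb K_1$ is off-diagonal and anti-Hermitian, so $\mb B_2$ is off-diagonal and
Hermitian. Set
\[
\mb K:=\mb K_0+\eps\mb K_1+\eps^3\mb K_3,\qquad\mb B_*:=\mb B_0+\eps^2\mb B_2 .
\]
Then
\begin{equation}\label{residual}
\ii\mb K_x-\tilde{\mb N}\mb K+\mb K(snx\sigma_3+\sqrt n\,\mb B_*)=O(\eps^2).
\end{equation}
Indeed, the terms in $\eps^{-1}$ and $\eps$ cancel by the definitions of $\mb K_1$
and $\mb K_3$. The terms in $\eps^0$ cancel by the definition of $\chi$, because
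\[
2sx(\tilde{\mb B}\mb K_1-\mb K_1\mb B_0)
=(|\tilde{\mb B}|^2-|\mb B_0|^2)\sigma_3\mb K_0 .
\]
As $\mb Y$ and $\mb L_-$ are unitary, \eqref{residual} shows that
$\mb Y^{-1}\mb K\mb L_-(\sqrt n\,x)$ has derivative $O(\eps^2)$. Hence, on
$[Z_j-r,Z_j+r]$,
\[
\mb Y=\mb K\mb L_-(\sqrt n\,x)\,\mb C+O(\eps^2),
\]
where $\mb C$ is constant and $\mb C^{\pm1}=O(1)$.

At the two endpoints we insert \eqref{L}. There \eqref{Q} and \eqref{omegalocal}
give
\begin{gather*}
\mb K\Big(\mathbb I-\eps\frac{\sigma_3\mb B_*}{2sx}\Big)=\mb Q\mb K_0+O(\eps^2),
\qquad\nu=\nu_j+O(\eps^2),\\
\Omega=\Omega_j+\nu_j\ln\big(|x||h_j''|^{-1/2}\big)+\chi+O(\eps^2).
\end{gather*}
The $x$-dependent phases in $\mb A$ therefore cancel. Up to errors $O(\eps^2)$ we
obtain $\mb A(Z_j-r)=\ee^{\ii\Theta\sigma_3}\mb C$ and
$\mb A(Z_j+r)=\ee^{\ii\Theta\sigma_3}\mb S\mb C$, with the same real constant
\[
\Theta:=nh(Z_j)+\Omega_j-\tfrac12\nu\ln(n|h_j''|).
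\]
Thus $\mb S_j=\ee^{\ii\Theta\sigma_3}\mb S\ee^{-\ii\Theta\sigma_3}+O(\eps^2)$. Now
use \eqref{S}, noting that $sg=|h_j''|^{1/2}d_j+O(\eps)$ by \eqref{B}, and that
$(\nu-\nu_j)\ln n=O(\eps)$.
\end{proof}

\subsection{Asymptotics as $T\to+\infty$}
By Lemma~\ref{l:away}, the first rows of $\mb S_1$ and $\mb S_2$ are, up to
$O(\eps^2)$,
\[
\big(b^*\ee^{\ii(\gamma+\gamma_0)},\ -a\ee^{-\ii(\gamma-\gamma_0)}\big)
\qquad\text{and}\qquad
\big(a^*\ee^{\ii(\gamma-\gamma_0)},\ -b^*\ee^{\ii(\gamma+\gamma_0)}\big).
\]
We compare these with Lemma~\ref{l:LZ}. Since $|ab|\ge\delta$, the $(1,1)$ entries
give, with angles taken modulo $2\pi$,
\[
\nu_j=(-1)^jp_j+O(\eps^2),\qquad
\gamma+\gamma_0=\arg b+O(\eps^2),\qquad\gamma-\gamma_0=\arg a+O(\eps^2).
\]
So $2\gamma=\arg(ab)+O(\eps^2)$. By the definition of $\gamma$ and \eqref{Oinf},
\[
\psi-\frac\pi2=\Phi-n\kappa-\arg(ab)+\frac\eps V\sum_j\tanh t_j\,\Im d_j+O(\eps^2).
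\]
Combining this with \eqref{modq2} and $q=-\ii|q|\ee^{\ii\psi}$, we find
\begin{equation}\label{q}
q=\ee^{\ii(\Phi-n\kappa-\arg(ab))}
\Big[V+\eps\sum_j\big(\Re d_j+\ii\tanh t_j\,\Im d_j\big)+O(\eps^2)\Big].
\end{equation}

The $(1,2)$ entries of the two rows are now known to be $-|a|$ and $-|b|$ up to
$O(\eps^2)$. That is, $(\mb S_j)_{12}=-(1-\ee^{-2\pi p_j})^{1/2}+O(\eps^2)$. From
$|\Gamma(1+\ii p)|^2=\pi p/\sinh(\pi p)$ we have
\[
\Upsilon_s(sp)=\Big(\frac{1-\ee^{-2\pi p}}{2p}\Big)^{1/2}
\ee^{\ii s(\pi/4+\arg\Gamma(\ii p))},\qquad p>0 .
\]
We solve the second formula of Lemma~\ref{l:LZ} for $d_j$. With $s=(-1)^j$, the
phase that appears is
\[
2nh(Z_j)+2\Omega_j-sp_j\ln(2n|h_j''|)+s\Big(\frac\pi4+\arg\Gamma(\ii p_j)\Big)
=s\Phi_j+O(\eps),
\]
by \eqref{h2}, \eqref{Oj}, and \eqref{Phij}. Hence
\[
d_j=-\Big(\frac{2p_j}{|h_j''|}\Big)^{1/2}\ee^{-\ii s\Phi_j}+O(\eps)
=-\frac{\sqrt{p_j}\,|Z_j|}{\sqrt{(Z_2-Z_1)R_j}}\,\ee^{-\ii s\Phi_j}+O(\eps).
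\]
Substitute this into \eqref{q}, and recall that $st_j=|t_j|$, $\Psi=T^{-1/3}q$, and
$\eps=T^{-1/6}$. This proves Theorem~\ref{t:T}. \qed

\appendix
\section{Elementary properties of $\mb P$ and of the model system}
\label{a:elementary}
We use the standard fact \cite{Zhou} that a Riemann-Hilbert problem on a circle,
with a smooth jump matrix of unit determinant, is equivalent to a Fredholm equation
of index zero whose kernel corresponds to the solutions vanishing at infinity.

The jump matrix $\mb V$ of Riemann-Hilbert Problem~\ref{rhp} satisfies
$\det\mb V=1$ and $\mb V(\Lambda)\mb V(\Lambda^*)^\dagger=\mathbb I$. So for any
bounded $\mb P$ with the required analyticity and jump, both $\det\mb P$ and
$\mb P(\Lambda)\mb P(\Lambda^*)^\dagger$ are entire, hence constant. If
$\mb P(\infty)=\mb 0$, then $\mb P$ vanishes on the real axis and so everywhere.
This gives existence and uniqueness. If $\mb P(\infty)=\mathbb I$, the same
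identities give $\det\mb P=1$ and unitarity on the real axis. The Fredholm operator
is invertible and analytic in $(X,T)$, so the solution is analytic in $(X,T)$ too.
Uniqueness also gives
$\mb P(\Lambda;X,-T,\mb G)=\mb P(-\Lambda^*;X,T,\mb G^*)^*$, and therefore
$\Psi(X,-T;\mb G)=\Psi(X,T;\mb G^*)^*$.

To verify \eqref{L} and \eqref{S} for $s=1$, let
$z:=-\sqrt2\,\ee^{-\ii\pi/4}\zeta$, and let $\mb L_-$ be the $SU(2)$ matrix with
second column
\[
2^{-\ii\nu/2}\ee^{-\pi\nu/4}
\begin{bmatrix}2^{-1/2}\ee^{-\ii\pi/4}g\,D_{\ii\nu-1}(z)\\D_{\ii\nu}(z)\end{bmatrix},
\]
where $D_\mu$ is the parabolic cylinder function. The column solves the model
system because $D_\mu'+\frac z2D_\mu=\mu D_{\mu-1}$ and
$D_{\mu-1}'-\frac z2D_{\mu-1}=-D_\mu$. By \cite[\S12.9]{DLMF}, uniformly for
bounded $\mu$, we have $D_\mu(z)=z^\mu\ee^{-z^2/4}(1+O(z^{-2}))$ as $z\to\infty$
with $\arg z=-\frac\pi4$. For $\arg z=\frac{3\pi}4$ one must add the term
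\[
-\frac{\sqrt{2\pi}}{\Gamma(-\mu)}\,\ee^{\ii\pi\mu}z^{-\mu-1}\ee^{z^2/4}
\big(1+O(z^{-2})\big).
\]
These two rays correspond to $\zeta\to-\infty$ and $\zeta\to+\infty$, and
substitution gives \eqref{L} and \eqref{S}. Complex conjugation turns the system
with parameters $(1,-g^*)$ into the one with parameters $(-1,g)$, which settles the
case $s=-1$.

\section{Comparison with the notation of Bilman and Miller}\label{a:notation}
The quantities in \cite[Theorem 1.22]{BM} are
\[
Z_0=U+\ii V,\qquad|Z_j-Z_0|=R_j,\qquad\bar p=p_1,\qquad p=p_2,\qquad
m^\pm_{Z_j}=\tfrac12(1\pm\tanh t_j).
\]
The hypothesis there that $|b/a|$ and $|a/b|$ are bounded is a lower bound on
$|ab|$. Since $t_j=\ln((Z_j-U+R_j)/V)$, the phase $\Phi$ is the same in both
statements. Since $t_1<0<t_2$, the combinations
\[
m_{Z_1}^+\ee^{\ii\Phi_1}+m_{Z_1}^-\ee^{-\ii\Phi_1}\qquad\text{and}\qquad
m_{Z_2}^-\ee^{\ii\Phi_2}+m_{Z_2}^+\ee^{-\ii\Phi_2}
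\]
equal $\cos\Phi_j-\ii\tanh|t_j|\sin\Phi_j$ for $j=1$ and $j=2$ respectively.
Finally, the phase $\Phi_{Z_j}$ of \cite{BM} is \eqref{Phij} with $\Delta$ replaced
by
\[
\frac{V^2-2(V-R_j)(V-R_k)}{V^2-2(V+R_j)(V-R_k)}\cdot\frac{|Z_j-U|}{R_j-V},
\qquad k:=3-j.
\]
The second factor is $\coth\frac12|t_j|$. Because $2\sinh t_1\sinh t_2=-1$, the
half-angle formulas show that the first factor is
\[
\frac{\sinh t_j\sinh t_k+(\cosh t_j-1)(\cosh t_k-1)}
{\sinh t_j\sinh t_k-(\cosh t_j+1)(\cosh t_k-1)}=\Delta\tanh\tfrac12|t_j| .
\]
Hence $\Phi_{Z_j}=\Phi_j$, and the two statements coincide.

\end{document}
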